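\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\triplearrows}{\begin{smallmatrix} \to \\ \to \\ \to \end{smallmatrix}}
\newcommand{\md}{\mathrm{Mod}}
\newcommand{\solid}{\mathrm{Solid}}
\newcommand{\nuc}{\mathrm{Nuc}}
\newcommand{\Ds}{D_{\square}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\rngp}{\mathrm{Alg}_{\mathcal{O}_K}^{\flat}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\und}[1]{\underline{#1}}
\renewcommand{\hom}{\mathrm{Hom}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spa}{Spa}
\DeclareMathOperator{\tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
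\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title{Faithfully flat descent of quasicoherent sheaves in rigid geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that nuclear modules and solid modules, on a formal scheme or its generic fiber, satisfy flat hyperdescent with no finiteness hypothesis on the rings, the covers, or the modules. This is the quasicoherent counterpart of theorems of Drinfeld and Mathew. The answer changes if the ring of integral elements grows along the cover. Flat descent of solid sheaves on rigid spaces over a discretely valued field then holds if and only if the residue field is algebraic over a finite field, and fpqc descent of solid sheaves on schemes fails. We also show that Drinfeld's theorem is false for Banach bundles of infinite rank.
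\end{abstract}

\maketitle

\section{Introduction}

Let us first recall what is known about flat descent on the generic fiber of a formal scheme. Fix a complete nonarchimedean field $K$, with valuation ring $\OK$ and pseudouniformizer $\pi$. Coherent sheaves descend along faithfully flat maps of $K$-affinoid algebras, by Bosch--G\"ortz \cite{BG} and Gabber. Many covers used in practice, such as covers by perfectoid rings, are not of finite type, and so one works on a much larger site.

\begin{definition}[The completely flat topology]
Write $\rngp$ for the category of $\pi$-adically complete, $\pi$-torsion-free $\OK$-algebras. A map $R \to S$ in $\rngp$ is a \emph{cover} if it is $\pi$-completely faithfully flat, i.e., if $R/\pi \to S/\pi$ is faithfully flat.
\end{definition}

\begin{theorem}[Drinfeld \cite{Dri06, Dri18}, Mathew \cite{Mat}]
\label{DM}
Vector bundles over $R[1/\pi]$ satisfy descent on $\rngp$. More generally, perfect and almost perfect complexes over $R[1/\pi]$ satisfy hyperdescent.
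\end{theorem}

Here the rings are arbitrary, but the modules are subject to a finiteness condition. In ordinary algebra no such condition is needed. As Mathew points out, what was missing was a good theory of quasicoherent sheaves in rigid geometry, which Clausen and Scholze have since provided \cite{AG}. The purpose of this paper is to decide whether their categories satisfy flat descent in the generality of Theorem~\ref{DM}. There are three categories to consider.

\begin{definition}[Quasicoherent sheaves]
Let $R \in \rngp$, let $A = R[1/\pi]$, and let $A^+$ be the integral closure of $R$ in $A$.
\begin{enumerate}
\item $\solid(A)$ is the $\infty$-category of $A$-modules in the derived $\infty$-category of solid abelian groups.
\item $\nuc(A) \subset \solid(A)$ is the full subcategory of nuclear objects. It contains $D(A)$ and all Banach $A$-modules.
\item $\Ds(A, A^+)$ is the $\infty$-category of modules over the analytic ring $(A, A^+)_\square$, i.e., of solid quasicoherent sheaves on $\spa(A, A^+)$.
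\end{enumerate}
\end{definition}

Andreychev \cite{And21, And23} proved analytic descent for solid and nuclear modules. Mikami \cite{Mik} proved descent for $\Ds(A, A^\circ)$ along faithfully flat maps of $K$-affinoid algebras. Mann \cite{Mann} and Ansch\"utz--Mann \cite{AM} proved descent theorems under descendability hypotheses, in the latter case for a modification of $\Ds$; for nuclear modules along descendable maps, see also \cite{ALRS}. General faithfully flat maps are not descendable \cite{Zel, Aoki}. Our first result is that no such hypothesis is needed for the first two categories.

\begin{theorem}
\label{introA}
The constructions $R \mapsto \nuc(R[1/\pi])$ and $R \mapsto \solid(R[1/\pi])$ are hypercomplete sheaves of $\infty$-categories on $\rngp$. In particular, for every cover $R \to S$,
\[ \nuc(R[1/\pi]) \simeq \varprojlim \left( \nuc(S[1/\pi]) \rightrightarrows \nuc(\widehat{S \otimes_R S}[1/\pi]) \triplearrows \dots \right). \]
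\end{theorem}

The complexes may be unbounded. We prove this in Theorem~\ref{main} for animated rings which are complete along any finitely generated ideal, both integrally and on the generic fiber. Passing to dualizable objects recovers Theorem~\ref{DM} for perfect complexes.

Given Mikami's theorem and Theorem~\ref{introA}, one would expect the same result for $\Ds(A, A^+)$. In fact the answer depends on the residue field, already for the closed unit disc.

\begin{theorem}
\label{introB}
Suppose $K$ is discretely valued, or more generally is the completion of an algebraic extension of a complete discretely valued field. The following are equivalent:
\begin{enumerate}
\item The residue field of $K$ is algebraic over a finite field.
\item $\Ds(A, A^+)$ satisfies descent along every cover $R \to S$ in $\rngp$ such that $R$ is topologically of finite presentation.
\item Pullback of solid quasicoherent sheaves on the closed unit disc is conservative along every cover $\OK\langle x \rangle \to S$.
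\end{enumerate}
The implication $(3) \Rightarrow (1)$ holds for every $K$.
\end{theorem}

Thus descent holds over $\QQ_p$ and $\mathbb{C}_p$, and fails over $\mathbb{C}(\!(\pi)\!)$. The cover in the counterexample is the limit of a sequence of Zariski covers of the formal disc. Ansch\"utz and Mann remark that their descent arguments do not seem possible without completing the compact generators of $\Ds$. Theorem~\ref{introB} shows that, without such a modification, descent itself can fail. There is also a second obstruction, which occurs for discrete rings and hence is not removed by completion.

\begin{theorem}
\label{introC}
Solid quasicoherent sheaves on schemes do not satisfy fpqc descent. More precisely, let $R = k[x_1, x_2, \dots]$.
\begin{enumerate}
\item If $k$ is a field of characteristic zero, there is a countably presented, faithfully flat $R$-algebra $S$ such that $D(R_\square) \to D(S_\square)$ is not conservative.
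\item If $k = \ZZ$, or if $k$ is an algebraic extension of a finite field, then $D((-)_\square)$ satisfies descent along every faithfully flat map $R \to S$.
\end{enumerate}
\end{theorem}

Finally, one could try to extend Drinfeld's theorem by replacing finite projective modules with projective Banach modules, i.e., summands of orthonormalizable ones. This fails even for an open cover.

\begin{theorem}
\label{introD}
There is a nonzero Banach module $V$ over $K\langle x \rangle$ which becomes orthonormalizable over each of the affinoids $\{|x| = 1\}$ and $\{|x - 1| = 1\}$, and which admits no nonzero continuous module map $V \to K\langle x \rangle$.
\end{theorem}

The positive results use the Barr--Beck--Lurie theorem, as in \cite{Mat}. We verify its hypothesis by means of phantom maps. If $J$ is the fiber of a completely faithfully flat map $R \to S$, then no map $J^{\otimes n} \to R$ need be null, but we show that $J^{\otimes 2} \to R$ is always a phantom map of solid modules. The resulting criterion is a variant of Mann's weak descendability \cite{Mann}, and our treatment of completions follows an argument from \cite[Sec.~6]{Mat}.

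The counterexamples in Theorems~\ref{introB} and~\ref{introC} have a common source. The analytic ring $R_\square$ is a colimit over the finitely generated subrings of $R$. It therefore remembers ``almost all'' of their closed points at once, even if none of these points lifts to $R$. In both cases we build a solid module as a product over such points. For Theorem~\ref{introC} the key input is the example of Brenner--Katzman \cite{BK} showing that tight closure depends on the characteristic.

We do not know whether $(1) \Rightarrow (2)$ in Theorem~\ref{introB} holds for every $K$, and we do not consider Efimov's enlargement of the category of nuclear modules.

\subsection*{Conventions}
We follow the conventions of \cite{HA, SAG}, and index homologically. Tensor products are derived unless stated otherwise, $\md(R)$ is the derived $\infty$-category of $R$, and $\hom$ denotes the mapping spectrum. An object concentrated in degree zero is called \emph{static}; the word \emph{discrete} refers to the topology. In Sections~\ref{sec:review} and~\ref{sec:flat} rings are animated, and in the later sections they are static unless stated otherwise. Completeness means derived completeness. We fix a cutoff cardinal for condensed sets as in \cite{AM}, and regard our sites as small in a larger universe.

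\section{Review of solid modules}
\label{sec:review}

Throughout this section, fix a ring $\Lambda$ and an ideal $I = (x_1, \dots, x_g) \subset \pi_0(\Lambda)$. The case $I = 0$ is that of discrete rings. Let $\Lambda_m$ be the derived quotient of $\Lambda$ by $x_1^m, \dots, x_g^m$.

\begin{construction}[The categories $\Ds(R, R^+)$]
For a $\Lambda$-module $X$, set $\und{X} = \varprojlim_m (X \otimes_\Lambda \Lambda_m)^\delta$, where $(-)^\delta$ denotes the associated discrete condensed object. If $R$ is an $I$-complete $\Lambda$-algebra, then $\und{R}$ is a solid ring with $\und{R}(\ast) = R$. For a subring $R^+ \subset \pi_0(R)$, let $\Ds(R, R^+)$ be the $\infty$-category of modules over the analytic ring $(\und{R}, R^+)_\square$. Its objects are the solid $\und{R}$-modules which are $\ZZ[T]_\square$-modules via $T \mapsto a$, for each $a \in R^+$. The two extreme cases are
\[ \solid(R) = \Ds(R, \ZZ), \qquad \Ds(R) = \Ds(R, \pi_0(R)). \]
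A subscript $\eta$ denotes the full subcategory of objects $M$ with $M \otimes_\Lambda \Lambda_1 = 0$, i.e., of modules over the idempotent algebra $R\Gamma(\spec(R) \setminus V(I), \mathcal{O})$. For $R \in \rngp$ and $I = (\pi)$, we have $\solid(R)_\eta = \solid(A)$ and $\Ds(R)_\eta = \Ds(A, A^+)$ in the notation of the introduction.
\end{construction}

We collect the facts that we will use. For (1)--(3), see \cite[Lecture~VIII]{CM}, \cite[Sec.~3]{And21} and \cite[Sec.~2.1]{AM}. For (4), see \cite[Prop.~2.12.10]{Mann} and \cite[Sec.~2.2, Lemma~2.12]{AM}. Assertion (5) is the steadiness of adic morphisms of Huber pairs \cite[Prop.~12.14, Ex.~13.15]{AG}.

\begin{proposition}
\label{facts}
\begin{enumerate}
\item $\Ds(R, R^+)$ is compactly generated, and depends only on the integral closure of $R^+ + I\pi_0(R)$. Base-change functors are symmetric monoidal and preserve colimits and compact objects. For a map $R \to S$, we have $\Ds(S, R^+) = \md_{\und{S}}(\Ds(R, R^+))$.
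\item Let $E$ be a finitely generated discrete static ring. The products $\prod_\alpha E$ are compact generators of $\Ds(E)$, with $\hom(\prod_\alpha E, E) = \bigoplus_\alpha E$, and base-change to another such ring $E'$ carries $\prod_\alpha E$ to $\prod_\alpha E'$. Consequently $P \mapsto \hom(P, E)$ is a fully faithful contravariant functor from the compact objects of $\Ds(E)$ to $\md(E)$, compatible with these base-changes.
\item Let $R$ be static, let $E \subset R$ be a finitely generated subring, regarded as discrete, and let $M \in \Ds(E)$. The base-change of $M$ to $\Ds(R)$ is the filtered colimit of its base-changes to $\Ds(R, E_1)$, over finitely generated subrings $E \subset E_1 \subset R$. If $R$ is discrete, the $\infty$-category of compact objects of $\Ds(R)$ is the filtered colimit of those of the $\Ds(E_1)$.
\item If $R^+$ is finitely generated, then the compact objects of $\Ds(R, R^+)$ are $I$-complete. In $\solid(R)$, a tensor product of two bounded-below $I$-complete objects is $I$-complete.
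\item Let $R \to S$ be a cover in $\rngp$, or a faithfully flat map of discrete static rings. Then $\Ds(-)$ carries the (completed) \v{C}ech nerve of $R \to S$ to a diagram satisfying the Beck--Chevalley condition of \cite[Cor.~4.7.5.3]{HA}.
\end{enumerate}
\end{proposition}

By (4), if $X, Y \in \md(R)$ are such that $\und{X}, \und{Y}$ are bounded below, then
\begin{equation} \label{monoidal} \und{X} \otimes_{\und{R}} \und{Y} \simeq \und{X \otimes_R Y} \quad \text{in } \solid(R). \end{equation}
Indeed, both sides are $I$-complete, and they agree after tensoring with $\Lambda_1$.

\begin{definition}[Nuclear modules]
For an extremally disconnected set $T$, let $C(T, R)$ be the internal hom from $\ZZ[T]$ to $\und{R}$. For $M \in \solid(R)$, set
\[ \Phi_T(M) = \cofib\left( (C(T, R) \otimes_{\und{R}} M)(\ast) \to M(T) \right). \]
This is a colimit-preserving functor to spectra. We say that $M$ is \emph{nuclear} if $\Phi_T(M) = 0$ for all $T$, and write $\nuc(R) \subset \solid(R)$ for the resulting subcategory. Nuclear objects are stable under base-change \cite[Lecture~XIII]{AG}.
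\end{definition}

\begin{remark}
\label{restrictnuc}
We have $C(T, R) = \und{C(T, \ZZ) \otimes R}$. For a map $R \to S$, \eqref{monoidal} therefore gives $C(T, S) = C(T, R) \otimes_{\und{R}} \und{S}$. Hence $\Phi_T$ commutes with restriction of scalars, and an object of $\solid(S)$ is nuclear if and only if it is nuclear over $R$. The same holds for $R \to R[1/\pi]$, so that $\nuc(R)_\eta = \nuc(R[1/\pi])$ for $R \in \rngp$.
\end{remark}

\section{Phantom maps and descent}

In this section, $\cC$ and $\cD$ denote compactly generated stable $\infty$-categories.

\begin{definition}[Phantom maps]
For $X \in \cC$, let $h(X)$ be the functor $P \mapsto \pi_0 \hom(P, X)$ on the homotopy category of compact objects. Thus $h$ is a homological functor to an abelian category of additive presheaves. A map $u$ in $\cC$ is \emph{phantom} if $h(u) = 0$.
\end{definition}

\begin{lemma}
\label{preservephantom}
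A colimit-preserving functor $G \colon \cC \to \cD$ preserves phantom maps.
\end{lemma}
\begin{proof}
Let $X \to Y$ be phantom, and write $X$ as a filtered colimit of compact objects $X_\alpha$. A map from a compact object to $G(X)$ factors through some $G(X_\alpha)$, and $X_\alpha \to Y$ is null.
\end{proof}

\begin{definition}[Phantom exponents]
Let $f^* \colon \cC \to \cD$ preserve colimits and compact objects, so that its right adjoint $f_*$ preserves colimits. Let $J = \fib(\mathrm{id} \to f_* f^*)$. We say that $f^*$ has \emph{phantom exponent $\leq n$} if the natural map $J^n M \to M$ is phantom for every $M \in \cC$.
\end{definition}

\begin{lemma}
\label{compactcrit}
Let $f^*$ be as above. Suppose that any composite of $n$ maps between compact objects of $\cC$, each of which is annihilated by $f^*$, is null. Then $f^*$ has phantom exponent $\leq n$.
\end{lemma}
\begin{proof}
For any $X$, the map $f^* X \to f^* f_* f^* X$ is split injective, so $f^*$ annihilates $JX \to X$. Let $P_n \to J^n M$ be a map from a compact object. Then $f^*$ annihilates the composite $P_n \to J^{n-1} M$. Write $J^{n-1}M$ as a filtered colimit of compact objects. Since $P_n$ and $f^* P_n$ are compact, this composite factors as $P_n \to P_{n-1} \to J^{n-1} M$, where $P_{n-1}$ is compact and $f^*$ annihilates the first map. Repeating this, we factor $P_n \to M$ through a composite $P_n \to \dots \to P_0$ of $n$ such maps.
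\end{proof}

\begin{proposition}[Descent criterion]
\label{criterion}
Suppose $f^* \colon \cC \to \cD$ has finite phantom exponent. Then $f^*$ is conservative and preserves totalizations of $f^*$-split cosimplicial objects. Consequently, any augmented cosimplicial $\infty$-category with coaugmentation $f^*$ which satisfies the Beck--Chevalley condition is a limit diagram.
\end{proposition}
\begin{proof}
Suppose the exponent is $\leq n$, and let $C_r = \cofib(J^r \to \mathrm{id})$. The functor $C_r$ has a finite filtration with graded pieces $J^i f_* f^*$ for $0 \leq i < r$. For $r \geq n$ and $M \in \cC$, we have an exact sequence
\[ 0 \to h(M) \to h(C_r M) \to h(J^r M[1]). \]
If $f^* M = 0$, then $C_n M = 0$, so $h(M) = 0$ and $M = 0$. This proves conservativity. Moreover, $J^{2n} M \to J^n M$ is phantom by Lemma~\ref{preservephantom}. Comparing the sequences for $r = 2n$ and $r = n$, we obtain a functorial identification
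\begin{equation} \label{image} h(M) = \mathrm{im}\left( h(C_{2n} M) \to h(C_n M) \right). \end{equation}

Now let $X^\bullet$ be an $f^*$-split cosimplicial object, and put $Z_k = \tot_k(X^\bullet)$ and $Z = \varprojlim_k Z_k$. The tower $\{f^* Z_k\}$ is constant as a pro-object. By the filtration above, so is $\{C_r Z_k\}_k$ for each $r$. In an abelian category, the image of a map of constant pro-objects is constant. Hence $\{h(Z_k)\}$ is a constant pro-object by \eqref{image}, and its value is $h(Z)$ by the Milnor sequence.

Let $W_k = \cofib(Z \to Z_k)$. It follows that $\{h(W_k)\}$ is pro-zero: for each $k$, some transition map $W_l \to W_k$ is phantom. The tower $\{f^* W_k\}$ has the same property by Lemma~\ref{preservephantom}, so its limit vanishes. Thus $f^* Z \simeq \varprojlim_k f^* Z_k$, as desired. The last assertion now follows from \cite[Cor.~4.7.5.3]{HA}.
\end{proof}

To pass from descent to hyperdescent, we use the following formal observation.

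\begin{lemma}
\label{hypercomplete}
Let $\mathcal{F}$ be a sheaf of $\infty$-categories on a site. Suppose that for each object $U$ and all $M, N \in \mathcal{F}(U)$, the sheaf of mapping spaces $V \mapsto \mathrm{Map}(M|_V, N|_V)$ on objects over $U$ is hypercomplete. Then $\mathcal{F}$ is hypercomplete.
\end{lemma}
\begin{proof}
It suffices to show that each sheaf of spaces $X = \mathrm{Map}(\Delta^n, \mathcal{F}(-))$ is hypercomplete. The sheaf of paths between two sections of $X$ is a finite limit of sheaves of mapping spaces, and so is hypercomplete. Hypercompletion is left exact and commutes with restriction to slices. Therefore the map from $X$ to its hypercompletion induces equivalences on sheaves of paths, i.e., it is a monomorphism. It is also $\infty$-connective, hence an effective epimorphism, and thus an equivalence.
\end{proof}

\section{Flat descent}
\label{sec:flat}

In this section, we prove Theorem~\ref{introA}. We keep the notation of Section~\ref{sec:review}.

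\begin{definition}[{Complete flatness, as in \cite[Sec.~7]{Mat}}]
Let $R$ be an $I$-complete $\Lambda$-algebra. An $R$-module $X$ is \emph{$I$-completely flat} if $X \otimes_R -$ is $t$-exact on $I$-torsion $R$-modules. A map $R \to S$ is \emph{$I$-completely faithfully flat} if $S \otimes_R -$ is $t$-exact and conservative on $I$-torsion modules. These maps, together with finite product decompositions, generate the \emph{$I$-completely flat topology} on the opposite of the $\infty$-category of $I$-complete $\Lambda$-algebras.
\end{definition}

If $X$ is $I$-completely flat, then $\und{X}$ is connective. A tensor product of $I$-completely flat modules is $I$-completely flat. The main point of this section is the following.

\begin{proposition}
\label{key}
Let $X, Y, Z$ be $I$-completely flat $R$-modules, and let $X \to Y[1] \to Z[2]$ be maps in $\md(R)$. Then the composite $\und{X} \to \und{Z}[2]$ is a phantom map in $\solid(R)$.
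\end{proposition}
\begin{proof}
First, let $H$ be any $I$-torsion $R$-module. We claim that $X \otimes_R H \to Y[1] \otimes_R H$ is zero on homotopy groups. Indeed, $\pi_j(X \otimes_R \tau_{\geq j} H) \to \pi_j(X \otimes_R H)$ is an isomorphism, while $\pi_j(Y[1] \otimes_R \tau_{\geq j} H) = 0$. The same applies to $Y[1] \to Z[2]$.

Now let $P \in \solid(R)$ be compact, and set $H_m = \hom(P, \und{R}) \otimes_\Lambda \Lambda_m$. This is an $I$-torsion $R$-module. For $W \in \md(R)$, the natural map
\[ W \otimes_R H_m \to \hom(P, (W \otimes_\Lambda \Lambda_m)^\delta) \]
is an equivalence, because both sides preserve colimits in $W$ and agree for $W = R$. Therefore $\hom(P, \und{W}) = \varprojlim_m (W \otimes_R H_m)$, and we have a functorial exact sequence
\[ 0 \to {\varprojlim_m}^1 \pi_1(W \otimes_R H_m) \to \pi_0 \hom(P, \und{W}) \to \varprojlim_m \pi_0(W \otimes_R H_m) \to 0. \]
By the first paragraph, each of our two maps induces zero on both outer terms. Their composite thus induces zero on the middle term.
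\end{proof}

\begin{lemma}
\label{flatcofiber}
Let $S \to S^\bullet$ be a hypercover for the $I$-completely flat topology. For each $n \geq 0$, the $S$-module $F_n = \cofib(S \to \tot_n(S^\bullet))[n]$ is $I$-completely flat.
\end{lemma}
\begin{proof}
The module $F_n$ is connective, so it suffices to show that $F_n \otimes_S H$ is static for each static $I$-torsion module $H$. By passage to filtered colimits, we may assume that $H$ is a module over $\overline{S} = \pi_0(S)/I^m$ for some $m$. The base-change of $S^\bullet$ to $\overline{S}$ is a faithfully flat hypercover of static rings. By ordinary flat cohomological descent, $H \otimes_S S^\bullet$ is a resolution of $H$ by static modules. Hence the cofiber of $H \to \tot_n(H \otimes_S S^\bullet)$ is concentrated in degree $-n$.
\end{proof}

\begin{proposition}[Flat hyperdescent in a module category]
\label{modulecat}
Let $R$ be an $I$-complete $\Lambda$-algebra, and let $\cC$ be a compactly generated stable $\infty$-category with a colimit-preserving action of $\solid(R)$. Then $S \mapsto \cC_S = \md_{\und{S}}(\cC)$ is a hypercomplete sheaf for the $I$-completely flat topology on $I$-complete $R$-algebras. Base-change along any cover has phantom exponent $\leq 2$.
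\end{proposition}
\begin{proof}
Each $\cC_S$ is compactly generated, base-change preserves compact objects, and $S \mapsto \cC_S$ preserves finite products.

Let $S \to S'$ be a cover, with cofiber $F$. Then $F$ is $I$-completely flat, by Lemma~\ref{flatcofiber} with $n = 0$. The functor $J$ attached to $\cC_S \to \cC_{S'}$ is given by tensoring with $\und{F}[-1]$. By \eqref{monoidal} and Proposition~\ref{key}, applied to $F \otimes_S F \to F[1] \to S[2]$, the map $(\und{F}[-1])^{\otimes 2} \to \und{S}$ is phantom in $\solid(S)$. Given $M \in \cC_S$, apply Lemma~\ref{preservephantom} to the functor $- \otimes_{\und{S}} M \colon \solid(S) \to \cC_S$. We find that $J^2 M \to M$ is phantom. By \eqref{monoidal}, the completed \v{C}ech nerve of $S \to S'$ is carried to the \v{C}ech nerve of $\und{S} \to \und{S'}$ in $\solid(R)$, so the Beck--Chevalley condition holds. \v{C}ech descent now follows from Proposition~\ref{criterion}.

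Next, let $S \to S^\bullet$ be a hypercover and let $M \in \cC_S$. In the notation of Lemma~\ref{flatcofiber},
\[ \fib\left( M \to \tot_n(\und{S}^\bullet \otimes_{\und{S}} M) \right) = \und{F_n}[-n-1] \otimes_{\und{S}} M. \]
By Proposition~\ref{key} and Lemma~\ref{preservephantom}, the composite of any two consecutive transition maps in this tower is phantom. Its limit therefore vanishes, so $M \simeq \tot(\und{S}^\bullet \otimes_{\und{S}} M)$. It follows that the sheaves of mapping spaces satisfy descent for all hypercovers, i.e., are hypercomplete \cite[Prop.~A.5.7.2]{SAG}. We conclude by Lemma~\ref{hypercomplete}.
\end{proof}

\begin{proposition}[Nuclearity is local]
\label{nuclocal}
Let $S \to S'$ be $I$-completely faithfully flat, and let $M \in \solid(S)$. If $\und{S'} \otimes_{\und{S}} M$ is nuclear, then so is $M$.
\end{proposition}
\begin{proof}
The objects $\und{S'} \otimes_{\und{S}} M$ and $\und{S'} \otimes_{\und{S}} \und{S'} \otimes_{\und{S}} M$ are nuclear over $S$, by base-change and Remark~\ref{restrictnuc}. The cofiber of $J^2 M \to M$ belongs to the stable subcategory which they generate. Thus $\Phi_T(J^2 M) \to \Phi_T(M)$ is an equivalence for each $T$. It is also phantom, by Proposition~\ref{modulecat} and Lemma~\ref{preservephantom}. Hence $\Phi_T(M) = 0$.
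\end{proof}

\begin{theorem}[Faithfully flat descent for solid and nuclear modules]
\label{main}
The constructions
\[ S \mapsto \solid(S), \qquad S \mapsto \nuc(S), \qquad S \mapsto \solid(S)_\eta, \qquad S \mapsto \nuc(S)_\eta \]
are hypercomplete sheaves for the $I$-completely flat topology on $I$-complete $\Lambda$-algebras. For any fixed pair $(R, R^+)$, the same holds for $S \mapsto \Ds(S, R^+)$ and $S \mapsto \Ds(S, R^+)_\eta$ on $I$-complete $R$-algebras.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{modulecat} to $\cC = \Ds(R, R^+)$ and $\cC = \Ds(R, R^+)_\eta$. This gives the last assertion. Taking $R$ to be the completion of $\Lambda$ and $R^+$ the image of $\ZZ$, we obtain the assertions for $\solid$. Those for $\nuc$ follow, since nuclearity is stable under base-change and local (Proposition~\ref{nuclocal}).
\end{proof}

\begin{remark}
For $R \in \rngp$, the dualizable objects of $\solid(R)_\eta$ are the perfect complexes over $R[1/\pi]$, by \cite[Sec.~5]{And21}. Passage to dualizable objects commutes with limits, so Theorem~\ref{main} gives a new proof of Theorem~\ref{DM} for perfect complexes.
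\end{remark}

\section{Solid sheaves on classical rigid spaces}

In this section, we prove Theorem~\ref{introB}. Its implication $(2) \Rightarrow (3)$ is immediate, and the other two are Theorems~\ref{positive} and~\ref{negative}. We take $\Lambda = \OK$ and $I = (\pi)$, and write $k$ for the residue field of $K$. Both proofs use the following fact.

\begin{lemma}[{Mathew, \cite[Sec.~2.3]{Mat}}]
\label{divisible}
Let $g \colon N \to N'$ be a map of static $\OK$-modules, with $N'$ derived $\pi$-complete. If $g$ is divisible by every power of $\pi$ in the module of homomorphisms $N \to N'$, then $g$ annihilates $\bigcap_m \pi^m N$.
\end{lemma}

\subsection{The descent theorem}

\begin{definition}
A discrete ring $E$ is \emph{flatly approximable} if each finite subset of $E$ lies in a finitely generated subring over which $E$ is faithfully flat.
\end{definition}

This property passes to filtered colimits along faithfully flat maps. It also passes to finitely presented algebras, since a presentation is defined over a finitely generated subring.

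\begin{example}
\label{approxexample}
Let $K$ be the completion of an algebraic extension of a complete discretely valued field $K_0$, choose $\pi \in K_0$, and suppose that $k$ is algebraic over $\FF_p$. Let $R \in \rngp$ be topologically of finite presentation. Then each $R/\pi^m$ is flatly approximable, and is integral over a finitely generated subring.

Indeed, $\OK/\pi^m$ is a filtered union, along faithfully flat maps, of rings $\mathcal{O}_L/\pi^m$ with $L/K_0$ finite. If $k_L$ is the residue field of $L$, then $\mathcal{O}_L/\pi^m$ is a finite algebra over $W_r(k_L)$ for some $r$, and $W_r(k_L)$ is a filtered union of finite rings $W_r(\FF_q)$ over which it is free. Thus $\OK/\pi^m$ is flatly approximable and integral over $\ZZ$. Finally, $R/\pi^m$ is a finitely presented $\OK/\pi^m$-algebra.
\end{example}

\begin{proposition}
\label{discretecase}
Let $E$ be flatly approximable, and let $E \to E'$ be faithfully flat. Let $u_1, u_2$ be composable maps between compact objects of $\Ds(E)$ which become null in $\Ds(E')$. Then $u_2 u_1 = 0$. In particular, $\Ds$ satisfies descent along $E \to E'$.
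\end{proposition}
\begin{proof}
By Proposition~\ref{facts}(3), we may assume that $u_1, u_2$ are defined over a finitely generated subring $E_0 \subset E$ over which $E$ is faithfully flat, and that they become null over a finitely generated $E_0$-subalgebra of $E'$. By Proposition~\ref{facts}(2), their duals are maps in $\md(E_0)$ which become null in $\md(E')$, and it suffices to show that the composite of the duals is null.

Let $F = E'/E_0$, a flat $E_0$-module. A map $X \to Y$ in $\md(E_0)$ which becomes null over $E'$ factors through $F[-1] \otimes_{E_0} Y \to Y$. A composite $X \to Y \to Z$ of two such maps therefore factors through the tensor product of $Z$ with the map $F^{\otimes 2}[-2] \to E_0$. Since $E_0$ is countable, the flat module $F^{\otimes 2}$ has projective dimension $\leq 1$ \cite{GJ}, so this last map is null. Descent follows from Lemma~\ref{compactcrit}, Proposition~\ref{criterion} and Proposition~\ref{facts}(5).
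\end{proof}

\begin{theorem}
\label{positive}
Let $K$ and $R$ be as in Example~\ref{approxexample}, and let $R \to S$ be any cover in $\rngp$. Then $\Ds(R) \to \Ds(S)$ has phantom exponent $\leq 4$, and both $\Ds(-)$ and $\Ds(-)_\eta$ satisfy descent along $R \to S$.
\end{theorem}
\begin{proof}
The ring $R/\pi$ is integral over a finitely generated subring, i.e., $R$ is small in the sense of \cite{Mik}. By Proposition~\ref{facts}(1) and (4), the compact objects of $\Ds(R)$ are therefore $\pi$-complete. In particular, $\pi_0 \hom(P, Q)$ is derived $\pi$-complete for compact $P, Q$.

Let $u_1, \dots, u_4$ be composable maps between compact objects of $\Ds(R)$, each of which becomes null in $\Ds(S)$. Put $v = u_2 u_1 \colon P \to Q$ and $w = u_4 u_3 \colon Q \to Q'$. Applying Proposition~\ref{discretecase} to $R/\pi^m \to S/\pi^m$, we find that $v$ becomes null in $\Ds(R/\pi^m)$. That is, $P \to Q \to Q/\pi^m$ is null, so $v$ is divisible by $\pi^m$. This holds for every $m$, and likewise for $w$. Lemma~\ref{divisible}, applied to composition with $w$, gives $wv = 0$.

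The phantom exponent is thus $\leq 4$ by Lemma~\ref{compactcrit}, and descent for $\Ds(-)$ follows from Propositions~\ref{criterion} and~\ref{facts}(5). The condition $M/\pi = 0$ is local by conservativity, which gives descent for $\Ds(-)_\eta$.
\end{proof}

\subsection{A counterexample on the unit disc}

In this subsection, $K$ is any complete nonarchimedean field such that $k$ is not algebraic over a finite field. Let $R = \OK\langle x \rangle$.

\begin{construction}[The cover]
If $k$ has characteristic zero, let $E = \ZZ[\pi] \subset \OK$, and let $f_1, f_2, \dots$ be the prime numbers. If $k$ has characteristic $p$, choose $t \in \OK$ with transcendental image in $k$, let $E = \ZZ[\pi, t] \subset \OK$, and let $f_1, f_2, \dots \in \ZZ[t]$ lift the monic irreducible polynomials over $\FF_p$. In both cases the $f_n$ are units of $\OK$. Generic freeness over $\ZZ$ or $\FF_p[t]$ gives the following property:
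\begin{quote}
$(\ast)$ \ In any finitely generated subring of $k$ containing the image of $E$, only finitely many of the $f_n$ are invertible.
\end{quote}
Let $S'$ be the $\pi$-adic completion of $\OK[x][(x - f_n)^{-1} : n \geq 1]$, let $S'' = \OK\langle x^{\pm 1} \rangle$, and let $S = S' \times S''$. Modulo $\pi$, both factors are localizations of $R/\pi$. The origin lies in the spectrum of the first, and every other point lies in the spectrum of the second. Hence $R \to S$ is a cover.
\end{construction}

\begin{construction}[The module]
For a finitely generated subring $E \subset E_1 \subset \OK$, regard $E_1[x][[y]]$ as a product of copies of the discrete ring $E_1[x]$, and form the derived quotient
\[ N_n(E_1) = E_1[x][[y]]/(y - x, x - f_n). \]
This is a commutative algebra in $\Ds(E_1[x])$. Its underlying ring $N_n(E_1)(\ast)$ is the $f_n$-adic completion of $E_1$, with $x$ acting as $f_n$. By Proposition~\ref{facts}(2), $N_n(E_1)$ is the base-change of $N_n(E)$. Set
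\[ N = \prod_{n \geq 1} N_n(E), \qquad e = (\pi, \pi^2, \pi^3, \dots) \in N(\ast). \]
Then $N$ is a commutative algebra in $\Ds(E[x])$. As a module it is a finite complex of products of copies of $E[x]$, and so is compact. Let $M \in \Ds(R)$ be the base-change of $N[1/e]$. Since $\pi$ divides $e$, we have $M \in \Ds(R)_\eta$.
\end{construction}

\begin{theorem}
\label{negative}
The object $M \in \Ds(R)_\eta$ is nonzero, and its base-change to $\Ds(S)_\eta$ vanishes.
\end{theorem}
\begin{proof}
First, consider $S''$. By Proposition~\ref{facts}(2), the base-change of $N$ to $\Ds(E[x^{\pm 1}])$ is
\[ \prod_n E[x^{\pm 1}][[y]]/(y - x, x - f_n). \]
This vanishes because $y - x$ is invertible. Hence $M$ vanishes in $\Ds(S'')$.

Next, consider $S'$. Let $N'$ be the base-change of $N$ to $\Ds(S', E[x])$. It is compact, hence $\pi$-complete by Proposition~\ref{facts}(4), so the ring $\pi_0 N'(\ast)$ is derived $\pi$-complete. Let $1_n \in N(\ast)$ be the idempotent of the $n$th factor. It is annihilated by $x - f_n$, which is a unit in $S'$, so $1_n$ maps to zero in $\pi_0 N'(\ast)$. Since
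\[ e \equiv \sum_{n < m} \pi^n 1_n \pmod{\pi^m N(\ast)}, \]
the image of $e$ in $\pi_0 N'(\ast)$ is divisible by every power of $\pi$. Its square is then zero by Lemma~\ref{divisible}. Thus $N'[1/e] = 0$, and so $M$ vanishes in $\Ds(S')$.

Finally, suppose that $M = 0$. Each finitely generated subring of $R$ is contained in $E_1[x] + \pi R$ for some finitely generated $E \subset E_1 \subset \OK$. By Proposition~\ref{facts}(1) and (3), there are therefore such an $E_1$ and an integer $j \geq 1$ for which $e^j$ vanishes in the base-change of $N$ to $\Ds(R, E_1[x])$. Projecting to the $n$th factor, we find that for every $n$,
\begin{equation} \label{vanishing} \pi^{nj} = 0 \ \text{ in } \ \pi_0 W_n(\ast), \qquad \text{where } W_n = N_n(E_1) \otimes_{E_1[x]} \und{R} \in \Ds(E_1[x]). \end{equation}
Let $\overline{E}_1 \subset k$ be the image of $E_1$. By $(\ast)$, we can choose $n$ such that $f_n$ is not invertible in $\overline{E}_1$. Let $\widehat{E}_1$ be the $f_n$-adic completion of $E_1$. The ring $\und{R}/\pi = (\OK/\pi)[x]$ is discrete, and evaluation at the point commutes with tensoring with a discrete module. Therefore
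\[ W_n(\ast)/\pi = \widehat{E}_1 \otimes_{E_1} \OK/\pi. \]
This is static, since $\widehat{E}_1$ is flat over the noetherian ring $E_1$. It follows that $\pi_0 W_n(\ast)$ is $\pi$-torsion-free. Moreover, $\pi_0 W_n(\ast)$ maps to the ring
\[ \widehat{E}_1 \otimes_{E_1} k = (\overline{E}_1)^{\wedge}_{f_n} \otimes_{\overline{E}_1} k. \]
This ring is nonzero, because $(\overline{E}_1)^{\wedge}_{f_n}$ is a nonzero flat module over the domain $\overline{E}_1 \subset k$. Thus $\pi_0 W_n(\ast)$ is a nonzero $\pi$-torsion-free ring, which contradicts \eqref{vanishing}.
\end{proof}

\begin{remark}
By Theorem~\ref{main}, the base-change of $M$ to $\Ds(S, R)$ is nonzero. The module disappears only when $x^{-1}$ is added to the ring of integral elements.
\end{remark}

\section{Example: the failure of fpqc descent on schemes}

In this section all rings are discrete, and we prove Theorem~\ref{introC}. Part (2) follows from Proposition~\ref{discretecase}, since the rings in question are flatly approximable.

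For part (1), we need a finitely generated $\ZZ[x, y]$-algebra which maps to a faithfully flat $\QQ[x, y]$-algebra, but whose reduction modulo $p$ is not a pure extension of $\FF_p[x, y]$ for infinitely many $p$. We extract it from the following result. As usual, $\mathfrak{a}^{[q]}$ is the ideal generated by the $q$th powers of the elements of $\mathfrak{a}$.

\begin{theorem}[{Brenner--Katzman, \cite[Prop.~2.4 and 3.1]{BK}}]
\label{BKthm}
Let $A_p = \FF_p[x, y, z]/(x^7 + y^7 - z^7)$, let $\mathfrak{a} = (x^4, y^4, z^4) \subset A_p$, and let $b = x^3 y^3$.
\begin{enumerate}
\item If $p \equiv 3 \pmod 7$, then $b^q \in \mathfrak{a}^{[q]}$ for some power $q$ of $p$.
\item If $p \equiv 2 \pmod 7$, then $b$ is not in the tight closure of $\mathfrak{a}$. In particular, there is no nonzero $c \in A_p$ with $c b^q \in \mathfrak{a}^{[q]}$ for all powers $q$ of $p$.
\end{enumerate}
\end{theorem}

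We consider the associated forcing algebra
\[ T = \ZZ[x, y, z, u, v, w]/(x^7 + y^7 - z^7, \ u x^4 + v y^4 + w z^4 - x^3 y^3). \]

\begin{lemma}
\label{seed}
There are a countable, faithfully flat $\QQ[x, y]$-algebra $B$ and a map of $\ZZ[x, y]$-algebras $T \to B$.
\end{lemma}
\begin{proof}
For $p \equiv 3 \pmod 7$, choose $q$ as in Theorem~\ref{BKthm}(1) and let $B_p = A_p^{1/q}$. This is a nonzero finite free $\FF_p[x, y]$-module. Since $b \in \mathfrak{a} B_p$, there is a map $T \to B_p$. Hence $T$ maps to the $\QQ[x, y]$-algebra $B_\infty = \prod_p B_p / \bigoplus_p B_p$, where $p$ runs over these infinitely many primes.

Let $G$ be a nonzero finitely generated $\QQ[x, y]$-module. For a suitable integer $d$, it extends to a $\ZZ[1/d][x, y]$-module $G_0$ which is free over $\ZZ[1/d]$ and has a finite resolution $F_\bullet$ by finite free modules. For $p \nmid d$, the complex $F_\bullet/p$ resolves $G_0/p \neq 0$, so $F_\bullet \otimes B_p$ is a resolution of a nonzero module. The same then holds for $F_\bullet \otimes B_\infty$, which is the quotient of the product of these complexes by their direct sum. Thus $B_\infty$ is faithfully flat over $\QQ[x, y]$.

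By the equational criterion for flatness, the image of $T$ lies in a countable flat $\QQ[x, y]$-subalgebra $B \subset B_\infty$. It is faithfully flat because it maps to $B_\infty$.
\end{proof}

The next lemma is an instance of Hochster's description of tight closure through forcing algebras \cite{Hoc}; we include the argument.

\begin{lemma}
\label{nonpure}
For each prime $p \equiv 2 \pmod 7$, there is an integer $n_p \geq 1$ such that $(xy)^{n_p - 1} \in (p, x^{n_p}, y^{n_p}) T$.
\end{lemma}
\begin{proof}
Suppose not. The finite ring $P_n = \FF_p[x, y]/(x^n, y^n)$ is self-injective, with socle generated by $(xy)^{n-1}$. Thus $P_n \to T/(p, x^n, y^n)$ is injective, hence split, for every $n$. The $\FF_p[x, y]$-linear maps $T/p \to P_n$ carrying $1$ to $1$ therefore form a nonempty profinite set. Passing to the limit over $n$, we obtain an $\FF_p[x, y]$-linear map $T/p \to \FF_p[[x, y]]$ carrying $1$ to $1$.

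Since $A_p$ is the quotient of $\FF_p[x, y][z]$ by a monic polynomial, the $A_p$-module of $\FF_p[x, y]$-linear maps $A_p \to \FF_p[[x, y]]$ is isomorphic to the $(x, y)$-adic completion $\widehat{A}_p$. By adjunction, we get an $A_p$-linear map $\rho \colon T/p \to \widehat{A}_p$ with $\rho(1) \neq 0$. We have $b^q \in \mathfrak{a}^{[q]} (T/p)$ for all $q$, and hence $\rho(1) b^q \in \mathfrak{a}^{[q]} \widehat{A}_p$. As $b$ and $\mathfrak{a}$ are homogeneous, any nonzero homogeneous component $c$ of $\rho(1)$ satisfies $c b^q \in \mathfrak{a}^{[q]}$ for all $q$. This contradicts Theorem~\ref{BKthm}(2).
\end{proof}

\begin{construction}
Let $\Sigma$ be the infinite set of primes $p \equiv 2 \pmod 7$. Define
\[ N = \prod_{p \in \Sigma} \ZZ[x, y]/(p, x^{n_p}, y^{n_p}) \in \Ds(\ZZ[x, y]), \]
and let $\nu \colon \ZZ[x, y] \to N$ be given by the element $((xy)^{n_p - 1})_{p \in \Sigma}$. The module $N$ is resolved by the product of the Koszul complexes on the sequences $p, x^{n_p}, y^{n_p}$. By Proposition~\ref{facts}(2), its base-change to $\Ds(T)$ is the product of the corresponding Koszul complexes over $T$, whose $\pi_0$ is $\prod_p T/(p, x^{n_p}, y^{n_p})$. By Lemma~\ref{nonpure}, $\nu$ becomes null in $\Ds(T)$.
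\end{construction}

\begin{proof}[Proof of Theorem~\ref{introC}(1)]
Rename the variables so that $R = k[x_1, y_1, x_2, y_2, \dots]$. With $B$ as in Lemma~\ref{seed}, let
\[ S = k \otimes_\QQ B \otimes_\QQ B \otimes_\QQ \cdots, \]
where $x_i, y_i$ map to the elements $x, y$ of the $i$th copy of $B$. This is a countably presented $R$-algebra. It is faithfully flat, being a filtered colimit of faithfully flat $R$-algebras.

Let $\nu_i \colon R \to N_i$ be the base-change of $\nu$ to $\Ds(R)$ along $(x, y) \mapsto (x_i, y_i)$, and set
\[ M = \varinjlim \left( R \xrightarrow{\nu_1} N_1 \xrightarrow{1 \otimes \nu_2} N_1 \otimes N_2 \xrightarrow{1 \otimes \nu_3} N_1 \otimes N_2 \otimes N_3 \to \cdots \right) \in \Ds(R). \]
The $i$th map $\ZZ[x, y] \to S$ factors through $T$, so each $\nu_i$ becomes null in $\Ds(S)$. Thus the base-change of $M$ to $\Ds(S)$ vanishes.

Suppose that $M = 0$. Since the unit is compact, $\nu_1 \otimes \dots \otimes \nu_r$ is null for some $r$. By Proposition~\ref{facts}(3), it is already null over $E[x_1, y_1, \dots, x_s, y_s]$ for some $s \geq r$ and some finitely generated subring $E \subset k$. Only finitely many primes are invertible in $E$, so we can choose $p \in \Sigma$ with $E/p \neq 0$. Project each of the $r$ tensor factors onto its component at $p$. We find that $\prod_{i \leq r} (x_i y_i)^{n_p - 1}$ vanishes in
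\[ (E/p)[x_1, y_1, \dots, x_s, y_s]/(x_i^{n_p}, y_i^{n_p} : i \leq r), \]
which is absurd. Hence $M \neq 0$.
\end{proof}

\begin{remark}
The map $R \to S$ above is descendable, since it is faithfully flat and countably presented \cite[Sec.~3]{MGal}. Thus even descendability of a map of discrete rings does not imply descent for $\Ds$.
\end{remark}

\section{Example: Banach bundles on the unit disc}

Here we prove Theorem~\ref{introD}; the field $K$ is arbitrary. It is known that a Banach sheaf on an affinoid need not be associated with its global sections (see, e.g., the discussion in \cite{BP}). In our example the sheaf is locally orthonormalizable and does come from a Banach module, but that module is not projective. The point is that a lattice in an orthonormalizable module can have a flat reduction with a divisible summand.

Let $R = \OK\langle x \rangle$, $f_0 = x$, and $f_1 = x - 1$. Put $R_0 = R\langle 1/f_1 \rangle$, $R_1 = R\langle 1/f_0 \rangle$, and $R_{01} = R\langle 1/f_0 f_1 \rangle$. A bar denotes reduction modulo $\pi$.

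\begin{lemma}
\label{lattice}
For $i = 0, 1$, there is a $\pi$-complete, $\pi$-torsion-free $R_i$-module $P_i$ such that $P_i[1/\pi]$ is orthonormalizable and
\[ P_i/\pi \simeq \left( \overline{R}_i[1/f_i] \oplus \overline{R}_i \right)^{\oplus \NN}. \]
\end{lemma}
\begin{proof}
Let $F$ be the $\pi$-completion of the free $R_i$-module on $e_0, e_1, \dots$, and let $Q$ be the kernel of the surjection $F \to \overline{R}_i[1/f_i]$ given by $e_n \mapsto f_i^{-n}$. Then $\pi F \subset Q \subset F$, and we have an exact sequence of $\overline{R}_i$-modules
\[ 0 \to \pi F/\pi Q \to Q/\pi Q \to Q/\pi F \to 0. \]
The first term is isomorphic to $F/Q = \overline{R}_i[1/f_i]$, and the last is free on the elements $e_n - f_i e_{n+1}$. Hence $Q/\pi \simeq \overline{R}_i[1/f_i] \oplus \overline{R}_i^{\oplus \NN}$. Let $P_i$ be the $\pi$-completion of $Q^{\oplus \NN}$. It has the required reduction, and it lies between the $\pi$-completion of $F^{\oplus \NN}$ and $\pi$ times that module.
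\end{proof}

\begin{proof}[Proof of Theorem~\ref{introD}]
Consider the flat $\overline{R}$-module
\[ \overline{P} = \left( \overline{R}[1/f_0] \oplus \overline{R}[1/f_1] \right)^{\oplus \NN}. \]
Lemma~\ref{lattice} gives isomorphisms $P_i/\pi \simeq \overline{P} \otimes_{\overline{R}} \overline{R}_i$. In particular, each $P_i/\pi^m$ is flat over $R_i/\pi^m$. The completed base-changes of $P_0$ and $P_1$ to $R_{01}$ are therefore $\pi$-torsion-free, and both reduce to the free module $\overline{P} \otimes_{\overline{R}} \overline{R}_{01}$. Lifting a basis to each of them, we obtain an isomorphism between them which is the identity modulo $\pi$.

Glue along this isomorphism modulo each $\pi^m$, and pass to the limit. We obtain a $\pi$-complete, $\pi$-torsion-free $R$-module $P$ with $P/\pi = \overline{P}$, whose completed base-change to $R_i$ is $P_i$. Then $V = P[1/\pi]$ is a nonzero Banach $K\langle x \rangle$-module which becomes orthonormalizable over $R_0[1/\pi]$ and over $R_1[1/\pi]$.

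Let $\lambda \colon V \to K\langle x \rangle$ be a continuous module map. After rescaling, we may assume that $\lambda(P) \subset R$. There are no nonzero maps $\overline{P} \to \overline{R}$, because $\bigcap_n f_i^n \overline{R} = 0$ for $i = 0, 1$. Hence $\lambda(P) \subset \pi R$. Dividing by $\pi$ and repeating the argument, we conclude that $\lambda = 0$.
\end{proof}

\end{document}
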